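\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fI}{\mathfrak I}
\newcommand{\bH}{\mathbf H}
\newcommand{\bt}{\mathbf t}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}

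\begin{document}
\title[Compactness under bounded first variation]{Compactness of conformal surfaces with bounded first variation and arbitrary contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bubble tree compactness for weakly conformal maps from compact surfaces of fixed topology into $\R^K$, assuming only bounds on the $L^1$ norm of the mean curvature and on the boundary length. No boundary condition is imposed, and the conformal structures may degenerate. The limit has at most countably many components, the Dirichlet energy identity holds, and the necks have finite length. Suppose next that the boundaries lie on a compact submanifold, the contact angles are bounded below, and the areas and the $L^p$ norms of the mean curvatures are bounded. Then the energy identity holds for $p\ge1$, there are no necks for $p>1$, and the tree is finite for $p\ge2$. All three ranges are sharp. For any prescribed contact angle in $(0,\pi)$, we also bound total curvature and branching and prove weak $W^{2,q}$ convergence for $q<2$. The exponent $q=2$ is attained at the boundary only for orthogonal contact. The case of $p=2$ and orthogonal contact is a recent theorem of Gao, Wang and Zhu.
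\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with a conformal structure $j$, and let $u:\Sigma\to\R^K$ be a smooth conformal immersion. Denote its area measure by $\mu_u$, its trace mean curvature vector by $\bH_u$, and its outward unit conormal by $\eta_u$. The first variation of area in the direction $\varphi$ is
\begin{equation}\label{eq:first}
 \int_\Sigma\langle du,d\varphi\rangle
 =-\int_\Sigma\bH_u\cdot\varphi\,d\mu_u+\int_{\partial\Sigma}\eta_u\cdot\varphi\,ds .
\end{equation}
If the boundary may slide on a submanifold $\cK$, critical points of area meet $\cK$ orthogonally. Adding a wetting energy leads to capillary surfaces, whose contact angle can be any number in $(0,\pi)$.

Bubbling analysis for such problems began with Sacks--Uhlenbeck \cite{SU}, and was developed at a free boundary in \cite{Fraser,JLZ}, among other works. Gao--Zhu \cite{GZ} recently proved an energy identity for approximate critical points of a functional with prescribed mean curvature and contact angle. Gaia--Li \cite{GL} obtained one in the construction of constant mean curvature surfaces with controlled topology.

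When no equation is imposed, bounds on the area $\cA(u)$ and the Willmore energy $W(u)=\frac14\int|\bH_u|^2d\mu_u$ take its place. Building on M\"uller--\v Sver\'ak \cite{MuS}, H\'elein \cite{He} and Kuwert--Li \cite{KL}, Chen--Li \cite{CL} proved bubble tree compactness for closed surfaces under these bounds; see also \cite{MR}. Gao--Wang--Zhu \cite[Theorem~1.1]{GWZ} extended this to $W^{2,2}$ branched conformal immersions that lie in a fixed compact set and meet a compact submanifold $\cK$ orthogonally. Their limit is a finite tree, with no loss of area and no necks. Their proof rests on small energy estimates and on reflection across $\cK$, so it needs both the exponent $2$ and the right angle.

Varifold compactness requires much less. Allard's theorem \cite{Al} only uses bounds on the mass and on the total variation of \eqref{eq:first}; for boundary conditions in that setting, see \cite{KM,WZ}. The varifold limit, however, retains neither a parametrization nor the parts of the surfaces that collapse to curves. In this paper we show that Allard's hypothesis already gives bubble tree compactness. We then determine when the necks vanish, when the tree is finite, and when second derivatives converge.

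\subsection{Bubble tree convergence under bounded first variation}

Let $\cC(\Sigma,j)$ be the class of weakly conformal maps $u\in C^0\cap W^{1,2}(\Sigma,\R^K)$ for which there is a finite $\R^K$-valued measure $\tau_u$ on $\Sigma$, boundary included, with
\begin{equation}\label{eq:tau}
 \int_\Sigma\langle du,d\varphi\rangle=\int_\Sigma\varphi\cdot d\tau_u
 \qquad\text{for all }\varphi\in C^\infty(\Sigma,\R^K).
\end{equation}
Put $\mu_u=\frac12|du|^2\vol$ and $\cA(u)=\mu_u(\Sigma)$, so that area and Dirichlet energy coincide. Put also $\sigma_u=|\tau_u|$ and $\cV(u)=\sigma_u(\Sigma)$. We say that $u$ has mean curvature $\bH_u$ if $\tau_u=-\bH_u\mu_u$ in the interior $\Sigma^\circ$. Every weakly conformal map of class $W^{2,q}$, $q>1$, belongs to $\cC$, and then
\[
 \cV(u)=\int_\Sigma|\bH_u|\,d\mu_u+L(u),\qquad L(u)=\text{length of }u|_{\partial\Sigma}.
\]

A \emph{nodal limit} of $(\Sigma,j_n)$ is a nodal bordered Riemann surface $X$ together with collapsing maps $\pi_n:\Sigma\to X$; see Subsection~\ref{sub:DM}. The complement of the nodes is $X^\reg$, and the components of $X$ are those of its normalization. For maps $u_n$ on $\Sigma$ and $x\in X$, set
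\[
 o(x)=\inf_{U\ni x}\ \limsup_{n\to\infty}\ \Osc_{\pi_n^{-1}(U)}u_n,\qquad
 \cN(X)=\sum_{x\in X}o(x),
\]
where $U$ ranges over neighborhoods of $x$. Thus $\cN(X)$ is the total size of the parts of the surfaces that $X$ does not resolve. In our first theorem $\partial\Sigma$ may be empty.

\begin{theorem}\label{thm:A}
Let $u_n\in\cC(\Sigma,j_n)$ satisfy $\sup_n\cV(u_n)<\infty$, and suppose that all the images meet a fixed ball. After passing to a subsequence, $(\Sigma,j_n)$ has a Deligne--Mumford limit $X_0$ and nodal limits $X_1,X_2,\dots$, each obtained from its predecessor by inserting finitely many spheres and disks, with the following properties.

Let $\Sigma^i$, $i\in\fI_k$, be the components of $X_k$, let $\pi_{k,n}$ be the collapsing maps, and put $\fI=\bigcup_k\fI_k$. There are maps $u_\infty^i\in\cC(\Sigma^i)$, $i\in\fI$, and numbers $\varepsilon_k\to0$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
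\item For $k\ge1$, the maps $v_n=u_n\circ\pi_{k,n}^{-1}$ converge weakly in $W^{1,2}_\loc(X_k^\reg)$ to the map $u_\infty$ given by the $u_\infty^i$. For every compact $\Omega\subset X_k^\reg$,
\[
 \limsup_{n\to\infty}\Big(\|v_n-u_\infty\|_{C^0(\Omega)}+\|dv_n-du_\infty\|^2_{L^2(\Omega)}\Big)\le\varepsilon_k .
\]
\item The energy identity $\lim_n\cA(u_n)=\sum_{i\in\fI}\cA(u_\infty^i)$ holds, and the varifolds of the $u_n$ converge to the sum of the varifolds of the $u_\infty^i$.
\item If $1<p<\infty$ and the $u_n$ have mean curvatures with $\liminf_n\int|\bH_{u_n}|^pd\mu_{u_n}=\Lambda_p<\infty$, then the $u_\infty^i$ have mean curvatures and $\sum_i\int|\bH_{u_\infty^i}|^pd\mu_{u_\infty^i}\le\Lambda_p$.
\item The images $u_n(\Sigma)$ converge in Hausdorff distance to a connected set $Z\supset\bigcup_iu_\infty^i(\Sigma^i)$, and
\[
 \mathcal H^1\Big(Z\setminus\bigcup_{i\in\fI}u_\infty^i(\Sigma^i)\Big)
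 \le\limsup_{k\to\infty}\cN(X_k)
 \le144\Big(\lim_{n\to\infty}\cV(u_n)-\sum_{i\in\fI}\cV(u_\infty^i)\Big).
\]
\end{enumerate}
\end{theorem}

We say that the \emph{no-neck property} holds if $\cN(X_k)\to0$. In that case $Z$ is either a point or the closure of the union of the images of the nonconstant components. Indeed, the rest of $Z$ is relatively open and $\mathcal H^1$-null by (iv), and a nondegenerate continuum has no nonempty subset of this kind.

\subsection{Free boundaries with arbitrary contact angle}

Now let $\partial\Sigma\ne\varnothing$, and let $\cK\subset\R^K$ be a compact smooth embedded submanifold with tangential and normal projections $P^\top$ and $P^\perp$. Suppose that $u\in\cC$ and $u(\partial\Sigma)\subset\cK$. Write $\tau_u|_{\partial\Sigma}=\eta_u\ell_u$, where $\ell_u\geq0$ and $|\eta_u|=1$; for a smooth immersion, $\ell_u$ is boundary arclength. The \emph{contact angle} $\theta_u\in[0,\pi/2]$ is defined by
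\[
 \sin\theta_u=|P^\perp(u)\eta_u|.
\]

\begin{theorem}\label{thm:B}
Let $p\ge1$, and let $u_n\in\cC(\Sigma,j_n)$ have mean curvatures and boundaries on $\cK$. Assume that
\begin{equation}\label{eq:hypB}
 \sup_n\int_\Sigma\big(1+|\bH_{u_n}|^p\big)d\mu_{u_n}<\infty,\qquad
 \lim_{\delta\to0}\limsup_{n\to\infty}\ell_{u_n}(\{\theta_{u_n}<\delta\})=0 .
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item Theorem~\ref{thm:A} applies, and $u_\infty^i(\partial\Sigma^i)\subset\cK$ for every $i$.
\item If $p>1$, the no-neck property holds.
\item If $p\ge2$ and $\theta_{u_n}\ge\theta_0>0$, the tree is finite. More precisely, one can take all $X_k$, $k\ge1$, equal to a single surface $X$, with $\varepsilon_k=0$ and $\cN(X)=0$. The components form a continuous map $u_\infty:X\to\R^K$ with contact angle at least $\theta_0$, and
\[
 \|u_n-u_\infty\circ\pi_n\|_{C^0(\Sigma)}\longrightarrow0 .
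\]
\end{enumerate}
\end{theorem}

The second condition in \eqref{eq:hypB} is automatic when $\theta_{u_n}\ge\theta_0>0$. Constant components are allowed throughout, so collapse to a point is included.

\subsection{Prescribed contact angle}

Let $\cI(\Sigma,j)$ be the class of \emph{branched conformal immersions with finite total curvature}. By this we mean weakly conformal maps $u\in\bigcap_{q<2}W^{2,q}(\Sigma,\R^K)$ such that $du\ne0$ almost everywhere on $\Sigma$ and on $\partial\Sigma$, and such that the Gauss map $G=[\partial u]$ belongs to $W^{1,2}(\Sigma,\mathbb{CP}^{K-1})$. The total curvature is $T(u)=\int|A_u|^2d\mu_u=2\int|dG|^2$. This class contains the immersions considered in \cite{GWZ}. We write $\mathfrak b(u)$ for the sum of the branch orders, with boundary points counted with weight $\frac12$; see Subsection~\ref{sub:curv}.

Let $(\nu,\bt)$ be the oriented frame along $\partial\Sigma$ formed by the outward conormal and the tangent. Fix $b<1$. We consider the boundary condition
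\begin{equation}\label{eq:B}
 u(\partial\Sigma)\subset\cK,\qquad P^\top(u)\,du(\nu)=B\,du(\bt)\ \text{ on }\partial\Sigma,
\end{equation}
where $B\in W^{1,2}(\Sigma,\R^{K\times K})$ has operator norm at most $b$. It implies $\cos\theta_u\le b$. Orthogonal contact is the case $B=0$. For a surface $\cK\subset\R^3$ with unit normal $n$, the capillary condition with a prescribed angle $\Theta\in C^1(\cK,(0,\pi))$ is the case $B\xi=\cos\Theta(u)\,\xi\times n(u)$. Extending this matrix field from $\cK$ to $\R^3$ gives $\int|dB|^2\le C\cA(u)$.

\begin{theorem}\label{thm:C}
Every $u\in\cI(\Sigma,j)$ satisfying \eqref{eq:B} obeys
\begin{equation}\label{eq:curv}
 T(u)+\mathfrak b(u)\le C(\Sigma,\cK,b)\Big(1+\cA(u)+W(u)+\int_\Sigma|dB|^2\Big).
\end{equation}
Suppose that $u_n\in\cI(\Sigma,j_n)$ satisfy \eqref{eq:B} with fields $B_n$, and that the right-hand side of \eqref{eq:curv} is bounded. Then the surface $X$ in Theorem~\ref{thm:B}\textup{(c)} can be chosen so that:
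\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Every nonconstant component belongs to $\cI(\Sigma^i)$ and satisfies \eqref{eq:B} with the weak limit of the $B_n$. The sum of their total curvatures is at most $\liminf_nT(u_n)$.
\item On compact subsets of $X^\reg$, the maps $u_n\circ\pi_n^{-1}$ converge weakly in $W^{2,q}$ for all $q<2$, and strongly in $W^{1,r}$ for all $r<\infty$.
\item They converge weakly in $W^{2,2}$ on compact subsets of $X^\reg\setminus\partial X$. If $B_n=0$, this holds on all compact subsets of $X^\reg$, and the nonconstant components are $W^{2,2}$ maps whose logarithmic conformal factors are locally bounded away from the branch points.
\end{enumerate}
\end{theorem}

For $B_n=0$, Theorems~\ref{thm:A}--\ref{thm:C} recover \cite[Theorem~1.1]{GWZ}, without assuming that the images lie in a compact set. Conversely, among immersions with $\theta_u\ge\theta_0$ and bounded area, a bound on $T(u)$ forces \eqref{eq:B} with $\int|dB|^2$ bounded; see Remark~\ref{rem:converse}.

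The hypotheses are sharp in the following sense.
\begin{itemize}[leftmargin=2em]
\item The energy identity fails for every $p<1$, and it fails for minimal surfaces of unbounded boundary length.
\item Necks occur for $p=1$ even with orthogonal contact, and for all $p$ if the contact angles may tend to zero.
\item Infinitely many bubbles occur for every $1\le p<2$.
\item Theorem~\ref{thm:B}(c) covers sequences of unbounded total curvature.
\item For every constant angle $\Theta\ne\pi/2$, a limit of smooth capillary disks with bounded area and Willmore energy can fail to be of class $W^{2,2}$.
\end{itemize}
The constant $144$ is not optimal; see Remark~\ref{rem:sharp}.

\begin{rmk}
The theorems apply to compact Riemannian targets through an isometric embedding, which changes the mean curvature by a bounded term. The coupled boundary condition $\eta_u+qJ\,du(\bt)\perp T\cK$ for Hamiltonian stationary Lagrangian surfaces \cite[Theorem~1.3]{GWZ}, written with $|du(\bt)|=1$, gives $\sin\theta_u\ge(1+q^2)^{-1/2}$. Thus Theorem~\ref{thm:B}(c) applies whenever $q$ is bounded, while the compactness theory in \cite{GWZ} treats $q=0$. We do not study the smoothness of these limits.
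\end{rmk}

\subsection{Organization of the paper}
Section~\ref{sec:outline} outlines the proofs, and Section~\ref{sec:prelim} fixes the conventions. Section~\ref{sec:est} contains the estimates for a single map. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:C} in Section~\ref{sec:cap}. Section~\ref{sec:ex} gives the examples.

\section{Outline of the proofs}\label{sec:outline}

\subsection{The general compactness theorem}
No small energy regularity is available when $\bH$ is merely integrable. We use instead two inequalities, which bound area and oscillation by the first variation. On any nodal limit they show that the area and the oscillation lost at a point are at most $Ca^2$ and $Ca$, where $a$ is the mass at that point of the limit of the measures $\sigma_{u_n}$. This is the mechanism of Lions's concentration compactness principle \cite{Li}. It treats bubbling points and the three kinds of degenerating collars in the same way.

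We then add marked points, as is customary for pseudoholomorphic curves \cite{Hu}, until all these atoms are at most $1/k$. The sum of their squares is then $O(1/k)$, which gives the energy identity. To remove the necks, the sum of the atoms themselves must tend to zero. This follows from H\"older's inequality in the interior and from a Kato inequality at the boundary.

\subsection{Prescribed contact angle}
The map $u$ has no useful reflection unless the contact is orthogonal, but its derivative does. Condition \eqref{eq:B} says that an injective linear image of $\partial u$ is real along $\partial\Sigma$. This image extends to an almost holomorphic differential on the double of $\Sigma$. A degree computation gives \eqref{eq:curv}, and a local factorization of the differential gives the convergence.

\section{Preliminaries}\label{sec:prelim}

\subsection{The first variation measure}
The measures $\mu_u$ and $\tau_u$ and the integrals $\int|d\psi||du|$ depend only on the conformal structure. By approximation, \eqref{eq:tau} holds for all $\varphi\in C^0\cap W^{1,2}$. A \emph{logarithmic cutoff} at a point is a function $0\le\psi\le1$ that equals $1$ near the point and has arbitrarily small support and Dirichlet energy. Testing \eqref{eq:tau} with such functions shows that $\tau_u$ has no atoms.

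We define $\tau_v$ by \eqref{eq:tau} for nonconformal maps as well. If $u\in\cC$ and $F$ is smooth, the product rule gives
\begin{equation}\label{eq:chain}
 \tau_{F\circ u}=DF(u)\,\tau_u-\operatorname{tr}D^2F(u)(du,du)\,\vol .
\end{equation}

\subsection{Bordered Deligne--Mumford convergence}\label{sub:DM}
We use the nodal bordered Riemann surfaces of \cite{Liu}, which are also described in \cite[Section~3]{GWZ}. A nodal limit of $(\Sigma,j_n)$ is such a surface $(X,j)$ together with continuous surjections $\pi_n:\Sigma\to X$ with three properties. The preimage of each node is an interior simple closed curve, an arc with endpoints on $\partial\Sigma$, or a boundary circle. Each $\pi_n$ is a diffeomorphism over $X^\reg$. Finally, $(\pi_n)_*j_n\to j$ in $C^\infty_\loc(X^\reg)$. Near every point of $X^\reg$ there are then disk or half disk charts that are holomorphic for $(\pi_n)_*j_n$ and converge smoothly to a $j$-holomorphic chart.

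Let $P_n\subset\Sigma$ be finite sets. We call $X$ a limit of $(\Sigma,j_n,P_n)$ if, in addition, $\pi_n$ maps $P_n$ bijectively onto a fixed set $P\subset X^\reg$ and $(X,P)$ is stable. We use the following two standard facts. For closed surfaces they are the compactness of the Deligne--Mumford space and the continuity of the contraction map between universal curves \cite{DM,Kn,RS}. For bordered surfaces they are applied to the doubles with their involutions \cite[Section~4]{Liu}.
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3em]
\item If the surfaces $(\Sigma,j_n,P_n)$ are stable and $\#P_n$ is bounded, a subsequence has a limit, and the doubles converge to the double of the limit.
\item Suppose that $P_n\subset P_n'$, with limits $(X,\pi_n)$ and $(X',\pi_n')$. After passing to a subsequence, there is a continuous map $\mathfrak s:X'\to X$ with $\sup_\Sigma\operatorname{dist}(\mathfrak s\circ\pi'_n,\pi_n)\to0$. It collapses finitely many trees of spheres and disks, and identifies the other components biholomorphically with the components of $X$.
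\end{enumerate}
We take for $X_0$ a limit with the smallest number of marked points that makes $\Sigma$ stable. No points are needed when $\chi(\Sigma)<0$.

\section{Estimates for conformal maps with finite first variation}\label{sec:est}

Throughout this section $u\in\cC(\Sigma,j)$, and $\psi\in C^0\cap W^{1,2}(\Sigma)$ is nonnegative. Set
\[
 \omega_\psi=\psi\,\sigma_u+|d\psi||du|\,\vol,\qquad Q(\psi)=\omega_\psi(\Sigma).
\]

\subsection{Area and oscillation}
The first lemma is the Michael--Simon inequality. We adapt Simon's two-dimensional proof, which is presented in \cite{To08}.

\begin{lemma}\label{lem:sob}
We have $2\pi\int\psi^2d\mu_u\le Q(\psi)^2$.
\end{lemma}

\begin{proof}
For a smooth vector field $Y$ on $\R^K$, conformality gives $\langle du,d(Y\circ u)\rangle\vol=\Div_uY\,\mu_u$, where $\Div_u$ is the divergence along the image of $du$. Testing \eqref{eq:tau} with $\psi Y(u)$ yields
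\[
 \int\psi\Div_uY\,d\mu_u\le\int|Y(u)|\,d\omega_\psi .
\]
Fix $a\in\R^K$ and put $\rho=(|y-a|^2+\delta^2)^{1/2}$. The fields $(y-a)/\rho$ and $(y-a)/\rho^2$ have divergence at least $1/\rho$ and $2\delta^2/\rho^4$ along every plane. Hence
\begin{equation}\label{eq:two}
 \int\frac{\psi\,d\mu_u}{|u-a|}\le Q(\psi),\qquad
 \int\frac{2\delta^2\psi\,d\mu_u}{(|u-a|^2+\delta^2)^2}\le\int\frac{d\omega_\psi}{|u-a|}.
\end{equation}
For $\mu_u$-almost every $z_0$, the maps $\zeta\mapsto(u(z_0+\delta\zeta)-u(z_0))/\delta$ converge in $W^{1,2}_\loc$, as $\delta\to0$, to a nonzero conformal linear map. Take $a=u(z_0)$ in the second inequality. Since $\int_{\R^2}2(1+|\zeta|^2)^{-2}=2\pi$, Fatou's lemma gives
\[
 2\pi\psi(z_0)\le\int\frac{d\omega_\psi}{|u-u(z_0)|}.
\]
Integrate this against $\psi\,d\mu_u(z_0)$, and use Fubini's theorem and the first inequality in \eqref{eq:two}.
\end{proof}

The next lemma localizes the diameter estimates of Topping \cite{To08}, Miura \cite{Mi22} and Menne--Scharrer \cite{MeS} in the domain. The use of a maximal function is Topping's idea. We apply it to slabs instead of balls.

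\begin{lemma}\label{lem:osc}
If $\psi=1$ on a connected set $E$ and $\psi\le1$ everywhere, then $\Osc_Eu\le144\,Q(\psi)$.
\end{lemma}

\begin{proof}
Put $\psi_{s,k}=\min\{1,k(\psi-s)_+\}$. Then $\int_0^1Q(\psi_{s,k})\,ds\le Q(\psi)$. By Fatou's lemma, there is $s\in(0,1)$ such that a subsequence of the measures $\omega_{\psi_{s,k}}$ converges weakly to a measure $\omega$ of mass at most $Q(\psi)$. Let $U=\{\psi>s\}$. Fix a unit vector $e$, and put $f=e\cdot u$, $m=f_\#(\mu_u|_U)$ and $\bar\omega=f_\#\omega$.

Write $I_r(t)=(t-r,t+r)$. Apply Lemma~\ref{lem:sob} to $\psi_{s,k}\,(r-|f-t|)_+$ and let $k\to\infty$. Since $|df||du|\vol\le2\mu_u$, we obtain
\[
 \sqrt{2\pi}\,\frac r2\,m(I_{r/2}(t))^{1/2}\le r\,\bar\omega(I_r(t))+2\,m(I_r(t)).
\]
Let $S$ be the closed set of all $t$ such that $\bar\omega(I_r(t))\le r/36$ for every $r>0$. For $t\in S$, the function $g(r)=r^{-2}m(I_r(t))$ satisfies
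\[
 g(r/2)^{1/2}\le2\big(\tfrac1{36}+2g(r)\big).
\]
Thus $g(r)\le\frac1{36}$ implies $g(r/2)\le\frac1{36}$. As $g(r)\to0$ for $r\to\infty$, we have $g\le\frac1{36}$ everywhere. A bounded part of $S$ is covered by $O(1/r)$ intervals $I_r(t)$ with $t\in S$, so $m(S)=0$. This means that $du=0$ almost everywhere on $U\cap f^{-1}(S)$.

Let $\gamma(t)=\int_0^t\mathbf 1_S$. This Lipschitz function is locally constant outside $S$, so $d(\gamma\circ f)=0$ almost everywhere on $U$. Hence $\gamma\circ f$ is constant on $E$, and the interval $f(E)$ meets $S$ in a null set. On the other hand, a compact subset of $\R\setminus S$ is covered, with overlap at most two, by intervals $I_r(t)$ of length $2r<72\,\bar\omega(I_r(t))$. Therefore $|f(E)|\le|\R\setminus S|\le144\,Q(\psi)$. Since $e$ was arbitrary, the lemma follows.
\end{proof}

Taking $\psi=1$ in the two lemmas gives
\begin{equation}\label{eq:global}
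 2\pi\cA(u)\le\cV(u)^2,\qquad\diam u(\Sigma)\le144\,\cV(u).
\end{equation}

\subsection{Boundary length}
The following is a form of Kato's inequality up to the boundary, in the spirit of Brezis--Ponce \cite{BP}. For orthogonal contact and $\psi=1$, the second assertion corresponds to the length estimate in \cite[Section~4]{GWZ}.

\begin{lemma}\label{lem:kato}
If $v\in C^0\cap W^{1,2}(\Sigma,\R)$ vanishes on $\partial\Sigma$ and $\tau_v$ is a finite measure, then
\begin{equation}\label{eq:kato}
 \int_{\partial\Sigma}\psi\,d|\tau_v|\le\int_{\Sigma^\circ}\psi\,d|\tau_v|+\int|d\psi||dv| .
\end{equation}
Consequently, if $u(\partial\Sigma)\subset\cK$, then
\begin{equation}\label{eq:length}
 \int_{\partial\Sigma}\psi\sin\theta_u\,d\ell_u
 \le C_\cK\Big(\int_{\Sigma^\circ}\psi\,d\sigma_u+\int\psi\,d\mu_u+\int|d\psi||du|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $v_\delta=\max\{-1,\min\{1,v/\delta\}\}$. Testing with $\psi v_\delta$ gives
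\[
 \frac1\delta\int_{\{|v|<\delta\}}\psi|dv|^2\le\int_{\Sigma^\circ}\psi\,d|\tau_v|+\int|d\psi||dv|=:R .
\]
For smooth $g$ with $|g|\le1$, testing with $g\psi(1-|v_\delta|)$ then gives
\[
 \Big|\int g\psi(1-|v_\delta|)\,d\tau_v\Big|\le R+\int_{\{|v|<\delta\}}|dv||d(g\psi)| .
\]
The last integral tends to zero with $\delta$, because $dv=0$ almost everywhere on $\{v=0\}$. Taking the supremum over $g$, we find $\int_{\{v=0\}}\psi\,d|\tau_v|\le R$. This proves \eqref{eq:kato}.

Choose $F\in C_c^\infty(\R^K,\R^K)$ such that, near $\cK$, $F(y)$ is $y$ minus its nearest point on $\cK$. Then $F=0$ and $DF=P^\perp$ on $\cK$. Now \eqref{eq:length} follows from \eqref{eq:chain} and \eqref{eq:kato}, applied to the components of $F\circ u$.
\end{proof}

\section{Proof of the general compactness theorem}\label{sec:general}

\subsection{Bubble extraction by marked points}

\begin{lemma}\label{lem:mark}
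Let $X$ be a limit of $(\Sigma,j_n,P_n)$, let $m_n$ be nonatomic measures on $\Sigma$ of bounded mass, and let $\varepsilon>0$. After passing to a subsequence, there are sets $P_n'\supset P_n$ with a limit $(X',\pi_n')$ such that $(\pi'_n)_\#m_n$ converges weakly to a measure whose atoms are at most $\varepsilon$.
\end{lemma}

\begin{proof}
If $\partial\Sigma\neq\varnothing$, we work on the doubles, symmetrize $m_n$, and mark the conjugate of every marked point. Additional marked points do not affect the argument, so we may suppose that $\Sigma$ is closed.

Cover $X$ by finitely many open sets $U_a$, each a disk or a pair of disks joined at a node. Then $\pi_n^{-1}(U_a)$ is a disk or an annulus, and we identify it conformally with a domain in $\C$. In each of these domains choose a bounded number of vertical and horizontal lines such that every open vertical or horizontal strip containing none of them has $m_n$-mass at most $\varepsilon/4$. Let $P_n'$ consist of $P_n$ and of all crossing points of these lines that lie in the domain.

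An open axis-parallel rectangle that lies in the domain and misses $P_n'$ is contained in one of these strips. Hence every \emph{square annulus} $\{r<|z-c|_\infty<R\}$, $r\ge0$, that lies in the domain and misses $P_n'$ has mass at most $\varepsilon$, since it is a union of four such rectangles.

By (D1), a subsequence has a limit $X'$, and we may assume that the measures converge. Fix $x\in X'$. By (D2), $x$ has a neighborhood $U$ such that $R_n=(\pi_n')^{-1}(U)$ lies in one of the planar domains above for large $n$. We take for $U$ a small disk or pair of disks, with no marked point other than possibly $x$. Let $U'\subset U$ be a much smaller neighborhood of the same kind. Then $R_n\setminus(\pi_n')^{-1}(\overline{U'})$ consists of one or two ring domains. For large $n$ their moduli exceed any prescribed number, provided $U'$ is small enough.

By Teichm\"uller's modulus theorem \cite[Chapter~4]{Ah}, there is an absolute constant with the following property. If a ring in $\C$ has larger modulus, and $c$ lies in its bounded complementary component, then the ring contains a separating annulus $\{\rho<|z-c|<2\rho\}$. In particular, it contains a separating axis-parallel square centered at $c$.

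If $x$ is not a node, take $c=(\pi_n')^{-1}(x)$ and consider the inside of the square with $c$ removed. If $x$ is a node, take $c$ in the bounded component of $\C\setminus R_n$ and consider the region between the two squares. In both cases we obtain a square annulus in $R_n$ that misses $P_n'$ and contains $(\pi_n')^{-1}(U')\setminus\{c\}$. The limit measure of $U'$ is therefore at most $\varepsilon$.
\end{proof}

\subsection{Concentration at a point}
Let $u_n$ be as in Theorem~\ref{thm:A}. By \eqref{eq:global}, the areas and the images are uniformly bounded, and we may assume that $\cV(u_n)$ converges. Let $(X,\pi_n)$ be any nodal limit. After passing to a subsequence, the pushforwards under $\pi_n$ of
\[
 \mu_{u_n},\qquad\sigma_{u_n}|_{\Sigma^\circ},\qquad\ell_{u_n}=\sigma_{u_n}|_{\partial\Sigma}
\]
converge weakly to measures $\mu$, $\sigma^\circ$ and $\ell$ on $X$. Put $\sigma=\sigma^\circ+\ell$. When the boundaries lie on $\cK$, we also let $\ell^\perp$ be the limit of the pushforwards of $\sin\theta_{u_n}\ell_{u_n}$.

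We may further assume that $v_n=u_n\circ\pi_n^{-1}$ converges weakly in $W^{1,2}_\loc(X^\reg)$ and almost everywhere. Its limit $u_\infty$ is bounded and has finite energy, so it belongs to $W^{1,2}$ on each compact component. Finally, we may assume that the sets $(\pi_n,u_n)(\Sigma)\subset X\times\R^K$ converge in Hausdorff distance to a compact set $\Gamma$. Its fiber $\Gamma_x$ over $x\in X$ is nonempty and has diameter at most $o(x)$.

\begin{lemma}\label{lem:atoms}
For every $x\in X$,
\begin{equation}\label{eq:atoms}
 2\pi\mu(\{x\})\le\sigma(\{x\})^2,\qquad o(x)\le144\,\sigma(\{x\}).
\end{equation}
If the boundaries lie on $\cK$, then also $\ell^\perp(\{x\})\le C_\cK\big(\sigma^\circ(\{x\})+\mu(\{x\})\big)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a logarithmic cutoff at $x$ on each branch of $X$ through $x$. Then $\psi_n=\psi\circ\pi_n$ is smooth, and
\[
 \limsup_n\int|d\psi_n||du_n|\le\|d\psi\|_{L^2}\sup_n\|du_n\|_{L^2}
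\]
is as small as we wish. Moreover, $\psi_n=1$ on the preimage of a connected neighborhood of $x$, and this preimage is connected. Apply Lemmas~\ref{lem:sob}--\ref{lem:kato} to $u_n$ and $\psi_n$, let $n\to\infty$, and then shrink the cutoff.
\end{proof}

\subsection{The energy identity and the length of the necks}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:mark} repeatedly, with $m_n=\sigma_{u_n}$ and $\varepsilon=1/k$, and take a diagonal subsequence. We obtain nested marked sets with limits $X_k$. A subscript $k$ indicates the objects of the previous subsection on $X_k$. All atoms of $\sigma_k$ are at most $1/k$, so $o_k\le144/k$.

By (D2), a component $\Sigma^i$ of $X_k$ is also a component of $X_l$ for $l\ge k$. On it, away from finitely many points, $\pi_{k,n}\circ\pi_{l,n}^{-1}$ converges locally uniformly to the identity. These maps are holomorphic for smoothly converging structures, so they converge smoothly. Hence the weak limit $u_\infty^i$ does not depend on the level. At every point of $\Sigma^i$, including the preimages of nodes, its essential oscillation is at most $144/l$ for all $l\ge k$. Thus $u_\infty^i$ is continuous.

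Since $v_n\to u_\infty$ almost everywhere and $\Gamma_k$ is closed, $u_\infty^i(x)\in\Gamma_{k,x}$ for all $x\in\Sigma^i$. Consequently
\begin{equation}\label{eq:C0}
 \limsup_n\|v_n-u_\infty\|_{C^0(\Omega)}\le144/k\qquad\text{for compact }\Omega\subset X_k^\reg .
\end{equation}

Let $0\le\varphi\le1$ be smooth with compact support in $X_k^\reg$. Weak convergence, Rellich's theorem and \eqref{eq:tau} give
\[
 \int\varphi|d(v_n-u_\infty)|^2
 =\int\big\langle dv_n,d(\varphi(v_n-u_\infty))\big\rangle+o(1)
 =\int\varphi\,(v_n-u_\infty)\cdot d\tau_{v_n}+o(1).
\]
By \eqref{eq:C0}, the upper limit is at most $C/k$, where $C$ depends only on $\sup_n\cV(u_n)$. This proves the estimate in (i). It also shows that the Hopf differential of $u_\infty^i$ has $L^1$ norm $O(k^{-1/2})$ for every large $k$. Hence $u^i_\infty$ is weakly conformal.

Write $\mu_k=\sum_{i\in\fI_k}\mu_{u_\infty^i}+\Delta_k$. The last estimate gives $\Delta_k\ge0$ and $\Delta_k(X_k^\reg)\le C/k$. At a node $x$, \eqref{eq:atoms} gives $\Delta_k(\{x\})\le\sigma_k(\{x\})/k$. Therefore
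\begin{equation}\label{eq:defect}
 \sum_{x\in X_k}\mu_k(\{x\})\le\Delta_k(X_k)\le C/k .
\end{equation}
Letting $k\to\infty$ proves the energy identity.

The integral of a continuous function against the varifold of $u$ has the form $\int\Phi(u,du)$, where $\Phi(y,\xi)$ is continuous and $2$-homogeneous in $\xi$. For each $\delta>0$, and for $y,y'$ sufficiently close in a bounded set,
\[
 |\Phi(y,\xi)-\Phi(y',\xi')|\le\delta(|\xi|^2+|\xi'|^2)+C_\delta|\xi-\xi'|^2 .
\]
Thus (i) and \eqref{eq:defect} give the varifold convergence in (ii).

If $\varphi$ is smooth on $\Sigma^i$ and vanishes near the nodes of $X_k$, then $|\int\langle du_\infty^i,d\varphi\rangle|\le\int|\varphi|\,d\sigma_k$. Logarithmic cutoffs remove the restriction on $\varphi$. Hence $u_\infty^i\in\cC(\Sigma^i)$ and $\sigma_{u_\infty^i}\le\sigma_k$. Since $\sigma_{u_\infty^i}$ has no atoms,
\begin{equation}\label{eq:budget}
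 \sum_{i\in\fI_k}\cV(u_\infty^i)+\sum_{x\in X_k}\sigma_k(\{x\})\le\lim_n\cV(u_n).
\end{equation}

For (iii), let $p'$ be the conjugate exponent. For smooth $\varphi$ with compact support in the interior of $X_k^\reg$, H\"older's inequality gives
\[
 \Big|\int\varphi\cdot d\tau_{u_\infty}\Big|\le\Lambda_p^{1/p}\Big(\int|\varphi|^{p'}d\mu_k\Big)^{1/p'} .
\]
By approximation, this holds for all bounded Borel $\varphi$ that vanish on the boundary and at the nodes. Fix such a $\varphi$ on finitely many components and let $k\to\infty$. By \eqref{eq:defect}, we may replace $\mu_k$ by $\sum_i\mu_{u_\infty^i}$. Duality now proves (iii).

Finally, the images converge to $Z=\bigcup_{x\in X_k}\Gamma_{k,x}$, which is connected. If $o_k(x)=0$, then $\Gamma_{k,x}$ is a single point in the image of a component. So $Z\setminus\bigcup_iu_\infty^i(\Sigma^i)$ is covered by countably many sets $\Gamma_{k,x}$. Their diameters are at most $144/k$ and have sum at most $\cN(X_k)$. This proves the first inequality in (iv). The second follows from \eqref{eq:atoms} and \eqref{eq:budget}.
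\end{proof}

\begin{rmk}\label{rem:sharp}
Building on \cite{To26}, Miura \cite[Theorem~1.1]{Mi26} proved that a smooth compact connected immersed surface in $\R^3$ has diameter at most $\frac1{2\pi}\int|\bH|\,d\mu+\frac12L$. Suppose that the $u_n$ are smooth immersions into $\R^3$. In Lemma~\ref{lem:atoms} we can apply this estimate to a component of $\{\psi_n\ge s\}$, with its corners rounded and with $s$ chosen by the coarea formula so that the new boundary is short. This gives $o(x)\le\frac1{2\pi}\sigma^\circ(\{x\})+\frac12\ell(\{x\})$, and hence
\[
 \mathcal H^1\Big(Z\setminus\bigcup_iu_\infty^i(\Sigma^i)\Big)\le\lim_{n\to\infty}\Big(\frac1{2\pi}\int|\bH_{u_n}|\,d\mu_{u_n}+\frac12L(u_n)\Big).
\]
Equality holds for thin capped cylinders and for thin planar ellipses.
\end{rmk}

\subsection{The no-neck property and finiteness of the tree}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) By \eqref{eq:length} with $\psi=1$, the integrals $\int\sin\theta_{u_n}d\ell_{u_n}$ are bounded. The second condition in \eqref{eq:hypB} then bounds $\ell_{u_n}(\partial\Sigma)$, and hence $\cV(u_n)$. The images meet the compact set $\cK$, so Theorem~\ref{thm:A} applies. By (i) and continuity, $u_\infty^i(\partial\Sigma^i)\subset\cK$.

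(b) Let $S\subset X_k$ be finite. By \eqref{eq:defect}, $\mu_k(S)\le C/k$. H\"older's inequality on small neighborhoods of $S$ gives $\sigma_k^\circ(S)\le Ck^{-1/p'}$, and Lemma~\ref{lem:atoms} then gives $\ell_k^\perp(S)\le Ck^{-1/p'}$. For every small $\delta>0$,
\[
 \ell_k(S)\le\frac{\ell_k^\perp(S)}{\sin\delta}+\limsup_n\ell_{u_n}(\{\theta_{u_n}<\delta\}).
\]
These bounds do not depend on $S$. Letting $k\to\infty$ and then $\delta\to0$ shows that $\sum_x\sigma_k(\{x\})\to0$. By \eqref{eq:atoms}, $\cN(X_k)\to0$.

(c) The measures $m_n=(1+|\bH_{u_n}|^2)\mu_{u_n}$ have bounded mass. By Lemma~\ref{lem:mark}, there is a limit $X$ over $X_0$ on which their weak limit has atoms at most $\varepsilon$. For $x\in X$, the Cauchy--Schwarz inequality gives
\[
 \sigma^\circ(\{x\})+\mu(\{x\})\le2\sqrt{\varepsilon\,\mu(\{x\})}.
\]
Since $\ell\le\ell^\perp/\sin\theta_0$, Lemma~\ref{lem:atoms} yields
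\[
 \sigma(\{x\})\le C\sqrt{\varepsilon\,\mu(\{x\})}\le C\sqrt\varepsilon\,\sigma(\{x\}),\qquad C=C(\cK,\theta_0).
\]
If $C\sqrt\varepsilon<1$, then $\sigma$ has no atoms. The proof of Theorem~\ref{thm:A} now applies with $X_k=X$ for all $k\ge1$, and with no error terms. All fibers of $\Gamma$ are points. So $\Gamma$ is the graph of a continuous map $u_\infty$ on $X$, and $u_n-u_\infty\circ\pi_n\to0$ uniformly.

It remains to check the contact angle. In converging holomorphic half disk charts $\{y\ge0\}$, we have $v_n\to u_\infty$ in $C^0\cap W^{1,2}$. Together with the Willmore bound, this shows that $\Delta v_n$ is equi-integrable. Hence the boundary parts $\tau_n^\partial$ of $\tau_{v_n}$ converge weakly to the boundary part $\tau^\partial$ of $\tau_{u_\infty}$.

Apply \eqref{eq:kato} in the chart to the components of $F(v_n)-F(u_\infty)$, with $F$ as in Lemma~\ref{lem:kato} and with $\psi=\psi_0(x)(1-y/t)_+$. The right-hand side tends to zero as $n\to\infty$ and then $t\to0$. Thus $P^\perp(v_n)\tau_n^\partial\to P^\perp(u_\infty)\tau^\partial$ locally in total variation. By lower semicontinuity, the inequality $\sin\theta_0\,|\tau_n^\partial|\le|P^\perp(v_n)\tau_n^\partial|$ passes to the limit. The finitely many nodes carry no mass.
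\end{proof}

\section{Conformal immersions with prescribed contact angle}\label{sec:cap}

\subsection{A factorization lemma}
We use two results from \cite{He}, stated on the unit disk $D$. First, a $W^{1,2}$ field of oriented planes in $\R^d$ with sufficiently small energy has an oriented orthonormal frame that is bounded in $W^{1,2}$ \cite[Lemma~5.1.4]{He}. Second, by Wente's inequality \cite[Theorem~3.1.2]{He}, the solution of $\Delta\phi=f_xg_y-f_yg_x$ with zero boundary values satisfies $\|\phi\|_\infty+\|d\phi\|_2\le C\|df\|_2\|dg\|_2$.

The following lemma combines the first result with the Carleman--Vekua similarity principle. It is close to the analysis of conformal factors in \cite{MuS,KL}. Hermitian products are linear in the first argument, and $\Psi_{\bar z}^\perp$ denotes the part of $\Psi_{\bar z}$ orthogonal to $\Psi$.

\begin{lemma}\label{lem:factor}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Let $D'$ be $D$ or $D\setminus\{0\}$, and let $\Psi\in W^{1,q}_\loc(D',\C^d)$ for all $q<2$. Suppose that $\Psi\ne0$ almost everywhere, that $|\Psi_{\bar z}|\le V|\Psi|$ with $V\in L^2(D)$, and that $[\Psi]\in W^{1,2}(D,\mathbb{CP}^{d-1})$ has energy at most $\varepsilon_0$. Then
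\[
 \Psi=h\,e^{\phi}\xi,\qquad\|\phi\|_{W^{1,2}(D)}+\|\xi\|_{W^{1,2}(D)}\le C(1+\|V\|_{L^2}),
\]
where $h$ is holomorphic on $D'$, $\phi$ is real, and $|\xi|=1$. With $\beta=\langle\bar\partial\Psi,\Psi\rangle/|\Psi|^2$, we have in $\mathcal D'(D)$
\begin{equation}\label{eq:phi}
 \Delta\phi+2*d\im\beta=2\im\langle\xi_y,\xi_x\rangle
 =|d[\Psi]|^2-4\,\frac{|\Psi_{\bar z}^\perp|^2}{|\Psi|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Regard the line $[\Psi]$ as an oriented real plane, and let $\xi_0$ be the first vector of H\'elein's frame. Then $\Psi=f\xi_0$, where $f=\langle\Psi,\xi_0\rangle\in W^{1,q}_\loc(D')$ for all $q<2$ and $|f_{\bar z}|\le(V+|d\xi_0|)|f|$. The Cauchy transform $g$ of $f_{\bar z}/f\in L^2(D)$ belongs to $W^{1,2}(D)$. By Trudinger's inequality, $e^{\pm g}\in L^r(D)$ for every $r<\infty$, with bounds depending only on $r$ and $\|g\|_{W^{1,2}}$. The product rule shows that $h=e^{-g}f$ is holomorphic. Put $\phi=\operatorname{Re}g$ and $\xi=e^{i\im g}\xi_0$.

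Write $\langle d\xi,\xi\rangle=i\alpha$ with $\alpha$ real. Then $\beta=\bar\partial\phi+i\alpha^{0,1}$, so $2\im\beta=\alpha-*d\phi$. Since $*d\alpha=2\im\langle\xi_y,\xi_x\rangle$, the first equality in \eqref{eq:phi} follows. Let $a_1,a_2$ be the parts of $\xi_x,\xi_y$ orthogonal to $\xi$. Then
\[
 2\im\langle\xi_y,\xi_x\rangle=2\im\langle a_2,a_1\rangle=|a_1|^2+|a_2|^2-|a_1+ia_2|^2 .
\]
Here $|a_1|^2+|a_2|^2=|d[\Psi]|^2$ and $|a_1+ia_2|=2|\Psi_{\bar z}^\perp|/|\Psi|$, which gives the second equality.
\end{proof}

\subsection{Total curvature and branching}\label{sub:curv}
Extend $P^\perp$ to a smooth compactly supported matrix field on $\R^K$ whose values near $\cK$ are orthogonal projections, and put $P^\top=I-P^\perp$. Let $u\in\cI$ satisfy \eqref{eq:B}. Define $M:\C^K\to\C^{2K}$ and $N:\C^{2K}\to\C^K$ by
\[
 Mw=\big(iP^\perp(u)w,\ P^\top(u)w-iBw\big),\qquad
 N(w_1,w_2)=(I-iB)^{-1}(w_2-iw_1).
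\]
Then $NM=I$. Since $b<1$, both fields are bounded, and $|dM|+|dN|\le C(|du|+|dB|)$.

In a conformal coordinate put $w=u_x-iu_y$ and $\Psi=Mw$. Then $\Psi\in W^{1,q}$ for all $q<2$, and $[\Psi]\in W^{1,2}$ with
\begin{equation}\label{eq:gauss}
 |d[\Psi]|\le C(|dG|+|du|+|dB|),\qquad|dG|\le C(|d[\Psi]|+|du|+|dB|).
\end{equation}
Since $w_{\bar z}=\frac14\bH_u|w|^2$,
\begin{equation}\label{eq:V}
 |\Psi_{\bar z}|\le V|\Psi|,\qquad V=C\big(|\bH_u||du|+|du|+|dB|\big).
\end{equation}
In a half disk chart $\{y\ge0\}$, condition \eqref{eq:B} gives $P^\perp u_x=0$ and $P^\top u_y+Bu_x=0$ on $\{y=0\}$. These equations say that $\Psi$ is real there. The rule $\Psi(\bar z)=\overline{\Psi(z)}$ therefore extends $\Psi\,dz$ to a $\C^{2K}$-valued $(1,0)$-form on the double $\widehat\Sigma$. The traces of $\Psi$ and of $[\Psi]$ match. So the extension has the same Sobolev regularity and satisfies \eqref{eq:V} with $V$ reflected evenly.

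Lemma~\ref{lem:factor} applies on a small disk around each point of $\widehat\Sigma$. The \emph{branch order} at the center is the vanishing order $m$ of $h$. It is the unique integer for which $\log|du|-m\log|z|$ is locally in $W^{1,2}$, so it agrees with the order used in \cite{KL,GWZ}. The sum of the orders over $\widehat\Sigma$ is $2\mathfrak b(u)$.

\begin{proof}[Proof of \eqref{eq:curv}]
The $(0,1)$-form $\beta$ is globally defined on $\widehat\Sigma$. Fix a smooth conformal metric $e^{2\rho}|dz|^2$ there. Up to a constant, the logarithm of the norm of $\Psi\,dz$ is locally $\log|h|+\phi-\rho$. Its distributional Laplacian has integral zero. By \eqref{eq:phi} and the Gauss--Bonnet theorem,
\[
 4\pi\mathfrak b(u)+\int_{\widehat\Sigma}|d[\Psi]|^2
 =4\int_{\widehat\Sigma}\frac{|\Psi_{\bar z}^\perp|^2}{|\Psi|^2}-2\pi\chi(\widehat\Sigma)
 \le8\int_\Sigma V^2-4\pi\chi(\Sigma).
\]
Now \eqref{eq:gauss} and \eqref{eq:V} give \eqref{eq:curv}.
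\end{proof}

\begin{rmk}\label{rem:converse}
Conversely, let $u\in\cI$ have boundary on $\cK$ and $\theta_u\ge\theta_0>0$. Let $J$ be the skew matrix that vanishes on the normal space of $u$ and rotates its tangent plane by a right angle, taking $du(\bt)$ to $du(\nu)$. It is a smooth function of $G$. On $\partial\Sigma$, the matrix $P^\top JP^\top$ has norm $\cos\theta_u$ and maps $du(\bt)$ to $P^\top du(\nu)$. Let $B$ be the nearest point projection of $P^\top(u)JP^\top(u)$ onto the convex set of matrices of operator norm at most $\cos\theta_0$. Then \eqref{eq:B} holds, and $\int|dB|^2\le C(\cA(u)+T(u))$.
\end{rmk}

\subsection{Convergence and removal of the punctures}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:curv}, the measures $(1+|A_{u_n}|^2)\mu_{u_n}+|dB_n|^2\vol$ have bounded mass. Use Lemma~\ref{lem:mark} to choose $X$ so that the atoms of their limit are small. Since $|\bH|^2\le2|A|^2$, the proof of Theorem~\ref{thm:B}(c) applies to this $X$. We may assume that $B_n\circ\pi_n^{-1}$ converges weakly in $W^{1,2}_\loc(X^\reg)$ to a field $B$. It has finite energy and norm at most $b$.

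Fix a point of $X^\reg$ and small converging holomorphic charts around it. By \eqref{eq:gauss}, Lemma~\ref{lem:factor} applies uniformly to the forms $\Psi_n$, reflected in the case of a boundary point. Write $\Psi_n=h_ne^{\phi_n}\xi_n$. The functions $e^{\pm\phi_n}$ are bounded in every $L^r$, and $\Psi_n$ is bounded in $L^2$. So $h_n$ is bounded in $L^1$, and hence locally uniformly with all its derivatives. It follows that $\Psi_n$ and $w_n=N_n\Psi_n$ are locally bounded in $W^{1,q}$ for every $q<2$. This proves (ii). The traces of $dv_n$ and $B_n$ converge strongly in $L^2$, so \eqref{eq:B} passes to the limit.

Along a further subsequence, $h_n$, $\phi_n$ and $\xi_n$ converge almost everywhere, and the limit satisfies $\Psi=he^\phi\xi$. If $h\equiv0$, then $u_\infty$ is constant in the chart. Otherwise $du_\infty\ne0$ almost everywhere in the chart and on its boundary interval, and the Gauss maps $[N_n\xi_n]$ converge weakly in $W^{1,2}$ to that of $u_\infty$. By connectedness, the same alternative holds throughout a component. On a nonconstant component the Gauss map therefore has finite energy, and the total curvature is lower semicontinuous.

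To complete (i), let $u=u_\infty^i$ be nonconstant, and choose a chart of $\Sigma^i$ centered at the preimage of a node. Here $D_r$ denotes a disk or a half disk. Let $\psi$ be a cutoff function supported in $D_{2r}$ and equal to $1$ on $D_r$, with $|d\psi|\le C/r$. Lemmas~\ref{lem:sob} and~\ref{lem:kato} and the bound $\cos\theta_u\le b$ give
\[
 \|\psi\|_{L^2(\mu_u)}\le C\Big(\int_{D_{2r}}(1+|\bH_u|^2)\,d\mu_u\Big)^{1/2}\|\psi\|_{L^2(\mu_u)}
 +C\mu_u(D_{2r}\setminus D_r)^{1/2}.
\]
For small $r$ the first term can be absorbed, so $\mu_u(D_r)\le C\mu_u(D_{2r}\setminus D_r)$. Iteration gives $\mu_u(D_r)\le Cr^{2\kappa}$ for some $\kappa>0$.

Apply Lemma~\ref{lem:factor} on a small punctured disk, after reflection if necessary. For $s>2/\kappa$ and $s>2$,
\[
 \int_{D_r}|h|\le\|\Psi\|_{L^2(D_r)}\|e^{-\phi}\|_{L^2(D_r)}\le C_s\,r^{\kappa+1-2/s}=o(r).
\]
A nonzero Laurent coefficient of negative index would make the left-hand side at least $cr$. So $h$ extends holomorphically, and $u\in W^{2,q}$ near the puncture for every $q<2$. This proves (i).

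For (iii), note that $\langle w_{\bar z},w\rangle=0$, because $\bH_u$ is normal. At an interior point we apply Lemma~\ref{lem:factor} to $w_n$ itself, and then $\beta=0$. At a boundary point with $B_n=0$, uniform convergence lets us shrink the chart so that its images lie where $P^\perp$ is an orthogonal projection. There $M_n^*M_n=I$, so $|\beta|\le C|dv_n|$, which is bounded in $L^4$ by (ii).

In both cases, \eqref{eq:phi} expresses $\Delta\phi_n$ as a sum of Jacobians of bounded $W^{1,2}$ functions and the divergence of a bounded $L^4$ field. Wente's inequality and the $W^{1,4}$ estimate for the Laplacian show that $\phi_n$ differs from a harmonic function by a uniformly bounded one. Since $\phi_n$ is bounded in $W^{1,2}$, it is locally uniformly bounded. Hence $\Psi_n$ and $w_n$ are locally bounded in $W^{1,2}\cap L^\infty$.

When $B_n=0$, the same argument applies to the limit map at every point of $\Sigma^i$, including the punctures. Since $|du|$ is comparable to $|h|e^\phi$, this proves the last assertion.
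\end{proof}

\section{Sharpness of the hypotheses}\label{sec:ex}

In this section $\cK\subset\R^3$ is a compact surface containing a large disk of the plane $\{x_3=0\}$. Smooth surfaces are understood to be conformally parametrized.

\begin{example}[Loss of area]
The maps $z\mapsto(z^n/\sqrt n,0)$ on $D$ have boundary on $\cK$, zero mean curvature and area $\pi$, but converge uniformly to a point. So the length bound in Theorem~\ref{thm:A} cannot be dropped.

For $p<1$, take a staircase curve in a vertical half plane that leaves $\{x_3=0\}$ vertically. Let it run back and forth horizontally $n^2$ times between the distances $1/n$ and $2/n$ from the $x_3$-axis, climb a total height $1/n$, and end horizontally on the axis. Rotate it about the axis and round the edges at scale $\rho$. The resulting disk meets $\cK$ orthogonally, has area close to a fixed positive number, and has diameter $O(1/n)$. Moreover,
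\[
 \int|\bH|^pd\mu\le Cn^{p-2}+C_n\rho^{1-p},
\]
which tends to zero for suitable $\rho=\rho_n$. All limiting components are constant, so the energy identity fails.
\end{example}

\begin{example}[Necks]
Take the upper half of a smoothly capped cylinder of length $1$ and radius $1/n$ around the $x_1$-axis. It meets $\cK$ orthogonally and $\int|\bH|\,d\mu$ is bounded. Its area tends to zero and it converges to a segment. So Theorem~\ref{thm:B}(b) fails for $p=1$.

The graphs of $n^{-3}(1-x^2-n^2y^2)$ over the ellipses $\{x^2+n^2y^2\le1\}$ also converge to a segment, with area tending to zero. They have positive contact angle, bounded boundary length and $\|\bH\|_\infty\to0$. So the angle condition in \eqref{eq:hypB} cannot be dropped for any $p$.
\end{example}

\begin{example}[Infinitely many bubbles]
Let $1\le p<2$. Place spheres of radii $2^{-1},\dots,2^{-n}$ along the $x_1$-axis with gaps $\rho_n$. Join consecutive spheres by rotationally symmetric necks of curvature $O(1/\rho_n)$ and area $O(\rho_n^2)$. The upper half of this surface is a disk meeting $\cK$ orthogonally, and
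\[
 \int|\bH|^pd\mu\le C\sum_{m\ge1}2^{-m(2-p)}+Cn\rho_n^{2-p}.
\]
This is bounded if $\rho_n\to0$ fast enough. Any two hemispheres are separated by half annuli of diverging modulus, so each gives its own nonconstant component.
\end{example}

\begin{example}[Unbounded total curvature]
For $n\ge2$, the Weierstrass data $g=z\exp((z/2)^n)$ and $dz/z$ on $\{\frac12\le|z|\le2\}$ have no real periods. They define minimal annuli with boundaries on the planes $\{x_3=\pm\log2\}$. Since $(2e)^{-1}\le|g|\le2e$, the areas and diameters are bounded, and $\sin\theta=2|g|/(1+|g|^2)$ is bounded below. The total curvature is comparable to $\int|g'|^2$, which is comparable to $n$. Theorem~\ref{thm:B}(c) applies, with a support containing large disks of both planes, although the total curvature is unbounded.
\end{example}

\begin{example}[Failure of $W^{2,2}$ regularity]
Fix $\Theta\in(0,\pi/2)$; obtuse angles are obtained by reversing the orientation. Put $t=\log(1/r)$ and $\delta(r)=t^{-2/3}$. Let $\Omega\subset\R^2$ be a Jordan domain that is smooth away from $0$ and agrees near $0$ with $\{y>|x|\delta(|x|)\}$. Let $d$ be the distance to $\partial\Omega$. Near $0$, in the sector $y\le|x|/2$, the function $d$ is smooth and
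\[
 |d-y|+r|\nabla(d-y)|+r^2|D^2d|\le Cr\delta(r),\qquad r=|(x,y)| .
\]
Let $\chi$ be a smooth angular cutoff, equal to $1$ for $y\le|x|/4$ and to $0$ for $y\ge|x|/2$. Choose a function $v$ that is smooth on $\overline\Omega\setminus\{0\}$, equals $d\tan\Theta$ near $\partial\Omega\setminus\{0\}$, and equals $(\chi d+(1-\chi)y)\tan\Theta$ near $0$. Its graph $S$ is of class $C^1$ and meets $\cK$ at the angle $\Theta$. It has finite total curvature because $\int_0\delta^2\,dr/r<\infty$.

Cutting off $\delta$ between $t=n$ and $t=n+1$ gives smooth capillary disks with angle $\Theta$ and with bounded area and total curvature. They converge to $S$ in $C^1$. By compactness of normalized quasiconformal maps, their normalized conformal parametrizations converge uniformly to a conformal parametrization $u$ of $S$. We use a half disk coordinate with $u(0)=0$, and claim that $u\notin W^{2,2}$ near $0$.

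The spherical arc $r^{-1}(S\cap\partial B_r)$ is $O(\delta)$-close in $C^1$ to a half great circle of inclination $\Theta$. Each endpoint is displaced along the equator by $(1+o(1))\delta$. By the first variation of length, the arc has length $\pi-(2+o(1))\delta\cos\Theta$, which is at most $\pi-\delta\cos\Theta$ for $r\le r_0$. Put
\[
 \Lambda(r)=\int_r^{r_0}\frac{ds}{s(\pi-\delta(s)\cos\Theta)}\ge\frac{t+c\,t^{1/3}}{\pi}-C,\qquad c>0 .
\]
The function $\Lambda(\max\{|u|,r\})/\Lambda(r)$, extended by zero for $|u|\geq r_0$, equals $1$ on the connected set $\{|u|\le r\}$. By the coarea formula, its Dirichlet integral is at most $1/\Lambda(r)$.

Let $\rho$ be the largest value of $|z|$ on this set. Reflection and Gr\"otzsch's modulus theorem \cite[Chapter~4]{Ah} give $\log(1/\rho)\ge\pi\Lambda(r)-C$, that is, $\rho\le Cr\exp(-ct^{1/3})$. A $W^{2,2}$ map satisfies $|u(z)-u(0)|\le C|z|(\log(1/|z|))^{1/2}$ near $0$ \cite{BW}. This would give $1\le Ct^{1/2}\exp(-ct^{1/3})$ for all large $t$, which is false. Thus the $W^{2,2}$ conclusion of \cite{GWZ} holds for no constant contact angle other than $\pi/2$.
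\end{example}

\end{document}
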